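# A convergent analytical template for gravitational-wave echoes: arbitrary spin and error bounds up to perfect reflectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing analytical templates for gravitational-wave echoes approximate the scattering off the photon-sphere barrier, and the cavity resonances amplify the resulting error. We construct a sequence of closed-form templates that converges to the exact signal for a Kerr exterior of any subextremal spin. The template of order $N$ uses $N$ steps of Leaver's recurrence and one finite sum. Without spin, its barrier coefficient is a rational function of the frequency times a phase. We prove that it is the exact reflection coefficient of a black hole whose outer boundary has a spurious reflectivity of size $O(e^{-4\sqrt{(r_+-r_-)|\omega|N}})$. The mismatch therefore tends to zero uniformly in the cavity width and the noise curve. It does so also uniformly in the surface reflectivity, up to perfect reflection outside the superradiant band. In contrast, we show that for a wide, perfectly reflecting cavity the overlap of the Pöschl-Teller template with the exact signal vanishes at low frequency.

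## I. INTRODUCTION

If a merger remnant has a reflecting surface instead of a horizon, its ringdown is followed by gravitational-wave (GW) echoes [1,2]. Searches for such exotic compact objects (ECOs) now include both model-agnostic [3] and matched-filter [4] analyses. The signal is governed by the reflectivity $\mathcal R$ of the surface and by the reflection coefficient $\mathcal R_{\rm BH}$ of the black-hole (BH) barrier [5].

Testa and Pani [6] obtained an analytical template for nonspinning objects by replacing the barrier with a Pöschl-Teller potential. Maggio et al. [7] included spin through a low-frequency expansion and a phenomenological cutoff. For spin $0.7$ and $\mathcal R=0.9$ they found a low-frequency overlap of $0.48$ with the numerical signal, which rose to $0.995$ after a $1.6\%$ shift of the mass. For $\mathcal R=1$ the overlap was lost beyond the first resonance. More accurate waveforms are computed numerically [4,8]. Recent analytical work includes an asymptotic post-eikonal series for $|\mathcal R_{\rm BH}|$ [9] and rigorous resonance estimates for a compactly supported model barrier [10]. We know of no closed-form echo template with a proven error bound relative to the true barrier.

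Exact representations of $\mathcal R_{\rm BH}$ do exist, as Mano-Suzuki-Takasugi series [11] and as conformal-block formulas [12]. They involve infinite sums and an auxiliary exponent $\nu(\omega)$ that must be determined at each frequency. It is also classical that connection coefficients can be read off from high-order Frobenius coefficients [13], although the plain limit converges only as a power of the order.

In this work we compare the two horizon series of Leaver [14] at a common, complex index. Their entire asymptotic expansions then cancel, and a finite formula with a root-exponentially small error remains. Section II presents the template, Sec. III bounds its mismatch, and Sec. IV discusses limitations. Longer proofs are in the appendices. Units are such that $G=c=1$.

## II. SETUP

The exterior is a Kerr metric with mass $M$, spin $|a|<M$ and horizon radii $r_\pm$. We write $b=r_+-r_-$, $\Delta=(r-r_+)(r-r_-)$, $\kappa=b/(4Mr_+)$ and $k=\omega-ma/(2Mr_+)$. The frequency is real, with $\omega\neq0$ and $k\ne0$. The template is given in Eqs. (8)–(10).

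### A. An analytical template for GW echoes

#### 1. Transfer function

Let the surface lie at tortoise coordinate $x_0\ll-M$. The signal at infinity is [5,7]

$$
\tilde Z^+=\tilde Z^+_{\rm BH}+\frac{\mathcal T_{\rm BH}\,Q}{1-Q\mathcal R_{\rm BH}}\tilde Z^-_{\rm BH},\qquad Q=\mathcal R(\omega)e^{-2ikx_0}. \tag{1}
$$

Here $\tilde Z^\pm_{\rm BH}$ are the BH responses at infinity and at the horizon, and $\mathcal T_{\rm BH}$ is the transmission coefficient. By the *exact* signal we mean Eq. (1) with the true barrier coefficients. We study signals of the form

$$
h(\omega)=\frac{U(\omega)}{1-Q\,\mathcal R_{\rm BH}(\omega)} . \tag{2}
$$

For any source inside the cavity, the whole signal has this form with $U$ fixed by BH responses and by $Q$ [7]. For the surface source of Ref. [6], $U=(1+\mathcal R)\tilde Z^+_{\rm BH}$. For an arbitrary source, the echo part has this form with $U=Q\,\mathcal T_{\rm BH}\tilde Z^-_{\rm BH}$.

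#### 2. The radial equation

We treat the Regge-Wheeler equation ($a=0$; $s=0,1,2$) together with the Teukolsky equation ($s=0,-1,-2$),

$$
\Delta^{-s}(\Delta^{s+1}\psi')'+\Big[\frac{P^2-2is(r-M)P}{\Delta}+4is\omega r-\lambda\Big]\psi=0,
$$

where $P=(r^2+a^2)\omega-am$ and $\lambda$ is the separation constant. Set

$$
y=\frac{r-r_-}{b},\qquad u=1-\frac1y,\qquad \zeta=-2ib\omega .
$$

The substitutions in Table I turn both equations into

$$
y(y-1)\phi''+(p_0+p_1y-\zeta y^2)\phi'-\Big(q_0+\frac{q_1}{y}\Big)\phi=0 . \tag{3}
$$

**TABLE I.** Parameters of Eq. (3), with $P_-=P(r_-)$ and, for $a=0$, $x=r+2M\ln(r/2M-1)$.

| | Regge-Wheeler | Teukolsky |
|---|---|---|
| radial function | $e^{i\omega x}\phi$ | $e^{i\int P\,dr/\Delta}\,y^{-2s-1}\phi$ |
| $p_0$ | $1$ | $3s+1+2iP_-/b$ |
| $p_1$ | $0$ | $-2s+4i\omega r_-$ |
| $q_0$ | $l(l+1)$ | $\lambda+2i(2s+1)\omega r_-$ |
| $q_1$ | $1-s^2$ | $(2s+1)(s+1+2iP_-/b)$ |
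| $\beta=1+\zeta-p_0-p_1$ | $\zeta$ | $-s-ik/\kappa$ |
| $\mu=\zeta-p_1$ | $\zeta$ | $2s-4iM\omega$ |
| $\mathcal N$ | $e^{4iM\omega}$ | $\mathcal C^{-1}\prod_{j=0}^{-2s-1}(\beta-j)$ |

The Teukolsky-Starobinsky constant $\mathcal C>0$ equals $1$ for $s=0$ and for the Regge-Wheeler equation. For $s=-1$ it is given by $\mathcal C^2=\lambda^2+4am\omega-4a^2\omega^2$, and for $s=-2$ by

$$
\begin{aligned}
\mathcal C^2={}&[(\lambda+2)^2+4am\omega-4a^2\omega^2][\lambda^2+36am\omega-36a^2\omega^2]\\
&+(2\lambda+3)(96a^2\omega^2-48am\omega)+144\omega^2(M^2-a^2).
\end{aligned}
$$

The solutions that are outgoing and ingoing at the horizon are, respectively,

$$
F=\sum_{n\ge0}f_nu^n,\qquad G=u^\beta g,\quad g=\sum_{n\ge0}g_nu^n, \tag{4}
$$

with $f_0=g_0=1$. The solutions that are outgoing and ingoing at infinity are

$$
\phi_+\sim1,\qquad \phi_-\sim e^{\zeta y}(\zeta y)^\mu\sum_{j\ge0}\gamma_jy^{-j},\quad\gamma_0=1, \tag{5}
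$$

where the $\gamma_j$ follow by substitution in Eq. (3). We expand any solution as $\phi=c_fF+c_gG=d_+\phi_++d_-\phi_-$. The flux-normalized reflection coefficient is

$$
\mathcal R_{\rm BH}=\mathcal N\,c_g(\phi_+)/c_f(\phi_+). \tag{6}
$$

Other master variables multiply $\mathcal N$ by a known phase, which affects none of our results. For the Zerilli function this phase is $(\omega_*-i\omega)/(\omega_*+i\omega)$, with $\omega_*=(l-1)l(l+1)(l+2)/(12M)$ [15].

We use three published facts.

**(i) Energy conservation** [15,16]. The ratio of ingoing to outgoing flux is $|\mathcal Nc_g/c_f|^2$ at the horizon. At infinity it is $(2\omega)^{4|s|}\mathcal C^{-2}|Y_{\rm in}/Y_{\rm out}|^2$ for $\psi\sim Y_{\rm out}r^{-2s-1}e^{i\omega x}+Y_{\rm in}r^{-1}e^{-i\omega x}$. In the normalization (5), equality of the net fluxes reads

$$
|c_f|^2-|\mathcal Nc_g|^2=\chi\big(|d_+|^2-|\mathcal N_\infty d_-|^2\big),\qquad \mathcal N_\infty=\frac{e^{-2\pi M|\omega|}}{\mathcal C}. \tag{7}
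$$

This holds for every solution, with a real constant $\chi\ne0$ that has the sign of $\omega k$. For the Regge-Wheeler equation it is the Wronskian identity, with $\chi=1$.

**(ii) Positivity of $\mathcal C$.** The constant $\mathcal C$ does not vanish at real frequency [17]. It is continuous and has a nonzero limit as $\omega\to0$, so $\mathcal N_\infty$ is bounded on bounded frequency ranges.

**(iii) Mode stability on the real axis.** The solutions $\phi_+$ and $G$ are independent for all real $\omega\neq0$ [18]. Hence $c_f(\phi_+)\neq0$, and $\mathcal R_{\rm BH}$ is bounded on any compact band that excludes $\omega=0$.

#### 3. Ringdown+echo template

Inserting $\sum_te_tu^t$ in Eq. (3) gives Leaver's recurrence [14],

$$
\begin{aligned}
(t+1)(t+1-\beta)\,e_{t+1}={}&[2t^2+(2p_0+p_1)t+q_0+q_1]\,e_t\\
&-[(t-1)(t+p_0)+q_1]\,e_{t-1}.
\end{aligned} \tag{8}
$$

The $f_n$ solve it at $t=n$ and the $g_n$ solve it at $t=n+\beta$, with $f_{-1}=g_{-1}=0$. At large $t$, each sequence is dominated by its component along $\phi_-$. The combination with no incoming wave is therefore the one in which the two sequences cancel *at the same value of $t$*.

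We accordingly interpolate $g_{N-K},\dots,g_N$ by a polynomial and evaluate it at the complex index $n=N-\beta$:

$$
\hat g_N=\sum_{j=0}^{K}\binom{\beta}{j}\binom{K-\beta}{K-j}\,g_{N-j},\qquad \sqrt N\le K\le N/2 . \tag{9}
$$

Any integer $K$ in this range may be used. The template of order $N$ is

$$
\boxed{\;\mathcal R_N=-\mathcal N\,\frac{f_N}{\hat g_N},\qquad h_N=\frac{U}{1-Q\,\mathcal R_N}\;} \tag{10}
$$

Given $\lambda$, it takes $O(N)$ arithmetic operations per frequency and has no fitted parameter. For the Regge-Wheeler equation, $f_N/\hat g_N$ is a rational function of $\zeta$ with rational coefficients.

### B. Properties of the template

#### 1. Convergence

Define $\Lambda=\sqrt{N|\zeta|}=\sqrt{2b|\omega|N}$. Our main result is proved in Appendix A.

**Theorem 1.** *Fix $M$, $|a|<M$, a mode $(s,l,m)$ and $\omega_{\max}$. There are constants $C$ and $\Lambda_0$ such that, whenever $0<|\omega|\le\omega_{\max}$, $k\neq0$ and $\Lambda\ge\Lambda_0$,*

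$$
\mathcal R_N=\frac{\mathcal R_{\rm BH}+\epsilon_N}{1+\mathcal R_{\rm BH}^*\,\epsilon_N},\qquad |\epsilon_N|\le C\,e^{-4\sqrt{b|\omega|N}} . \tag{11}
$$

The constants remain finite as $\omega\to0$ and as $k\to0$. Physically, Eq. (11) is the reflection coefficient of the true barrier when a mirror of reflectivity $|\epsilon_N|$ is placed at infinity.

#### 2. Greybody factor and superradiance

Let $\Gamma=1-|\mathcal R_{\rm BH}|^2$. Equation (11) gives

$$
\mathcal R_N-\mathcal R_{\rm BH}=\frac{\epsilon_N\,\Gamma}{1+\mathcal R^*_{\rm BH}\epsilon_N},\qquad
1-|\mathcal R_N|^2=\Gamma\,\frac{1-|\epsilon_N|^2}{|1+\mathcal R^*_{\rm BH}\epsilon_N|^2}. \tag{12}
$$

The error carries a factor $\Gamma$, so it is smallest where the resonances are narrowest. The greybody factor is reproduced with a small *relative* error, however opaque the barrier is. Once $|\epsilon_N|<1$, the template is superradiant at exactly the same frequencies as the BH.

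#### 3. Size of the error

For the Regge-Wheeler equation, Appendix B gives the leading constant. As $\Lambda\to\infty$,

$$
|\epsilon_N|\,e^{4\sqrt{2M|\omega|N}}=\big[1-2e^{-4\pi M|\omega|}\cos2\pi\nu+e^{-8\pi M|\omega|}\big]^{1/2}+o(1). \tag{13}
$$

Here $2\cos2\pi\nu$ is the trace of the monodromy around $r=\infty$, so that $\nu$ is the exponent of Ref. [11]. Whenever $\nu$ is real, the leading constant lies between $1-e^{-4\pi M|\omega|}$ and $2$. The exponent in Eq. (11) is then sharp.

#### 4. Transmission coefficient

For sources outside the cavity one also needs $\mathcal T_{\rm BH}$. It equals $1/c_f(\phi_+)$ for the Regge-Wheeler function, and differs from this by a known normalization otherwise. For each fixed $J\geq0$, Appendix B shows that

$$
\frac1{c_f(\phi_+)}=\frac{\beta}{\zeta\,\hat g_N}\sum_{j=0}^{J}\gamma_j\,L_N^{(\mu-j-1)}(-\zeta)\,\big[1+O(\Lambda^{-J-1})\big], \tag{14}
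$$

where $L_N^{(\alpha)}$ is a Laguerre polynomial. Thus the entire transfer function in Eq. (1) is available in closed form. The error in Eq. (14) multiplies all echoes by a common factor and is not amplified by the resonances.

## III. PROJECTED ACCURACY OF ECHO SEARCHES

### A. Overlap analysis

Consider a band $0<\omega_{\min}\le|\omega|\le\omega_{\max}$ and any noise spectral density $S_n>0$. We define

$$
(h|h')={\rm Re}\int_{\rm band}\frac{h^*h'}{S_n}\,d\omega,\qquad \mathcal O=\frac{(h|h')}{\|h\|\,\|h'\|}.
$$

Including both signs of $\omega$ accounts for both polarizations. We assume $0<\|h\|<\infty$.

### B. Results

#### 1. Uniform bound on the mismatch

**Theorem 2.** *Suppose that, throughout the band,*

$$
|\mathcal R|\le\min\{1,\,|\mathcal R_{\rm BH}|^{-2}\}. \tag{15}
$$

*Then for all $N\geq N_0$ the overlap of $h_N$ with the exact signal obeys*

$$
1-\mathcal O\le16\,C^2\,e^{-8\sqrt{b\,\omega_{\min}N}}, \tag{16}
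$$

*with $C$ as in Theorem 1. Neither $N_0$ nor $C$ depends on $x_0$, $\mathcal R(\omega)$, $U$ or $S_n$.*

*Proof.* Choose $N_0$ so that Theorem 1 applies and $|\epsilon_N|\max\{1,|\mathcal R_{\rm BH}|\}\le1/8$ on the band. By Eq. (12),

$$
\Big|\frac{h}{h_N}-1\Big|=\frac{|Q|\,|\mathcal R_N-\mathcal R_{\rm BH}|}{|1-Q\mathcal R_{\rm BH}|}\le2|\epsilon_N|\,\frac{|\mathcal R\,\Gamma|}{1-|\mathcal R\mathcal R_{\rm BH}|}. \tag{17}
$$

The last fraction increases with $|\mathcal R|$. At the largest value allowed by Eq. (15), it equals $1+|\mathcal R_{\rm BH}|$ if $|\mathcal R_{\rm BH}|<1$, and $1+|\mathcal R_{\rm BH}|^{-1}$ if $|\mathcal R_{\rm BH}|>1$. It is therefore at most $2$.

Hence $\|h-h_N\|\le\eta\|h_N\|$ with $\eta=4\sup|\epsilon_N|\le1/2$. The angle between $h$ and $h_N$ is at most $\arcsin\eta$, so $1-\mathcal O\le1-\sqrt{1-\eta^2}\le\eta^2$. ∎

Without spin, Eq. (15) includes every passive surface, and in particular $|\mathcal R|=1$. In the superradiant band it is slightly stronger than the condition $|\mathcal R\mathcal R_{\rm BH}|<1$ that prevents ergoregion growth [7]. For the remaining stable surfaces, Eq. (17) gives the bound directly.

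No parameter has been shifted to obtain Eq. (16). At signal-to-noise ratio $\rho$, the template is indistinguishable from the exact signal once $\eta\rho\lesssim1$ [19]. At large $\rho$ this needs only

$$
N\simeq\frac{\ln^2(4C\rho)}{16\,b\,\omega_{\min}},
$$

whatever the compactness of the object.

#### 2. Wide cavities and the Pöschl-Teller template

The factor $\Gamma$ in Eq. (12) is essential, as the following converse shows. Let $d=-x_0$, and compare

$$
h=\frac{U}{1-Ae^{2ikd}},\qquad h'=\frac{U'}{1-A'e^{2ikd}},
$$

where $A=\mathcal R\mathcal R_{\rm BH}$. Take $U$, $U'$, $A$, $A'$ and $S_n$ continuous and independent of $d$, with $|A|,|A'|<1$ on the band.

Expand both denominators in geometric series. By the Riemann-Lebesgue lemma, the cross terms between different echoes vanish as $d\to\infty$. Therefore

$$
(h|h')\to{\rm Re}\int\frac{U^*U'}{S_n(1-A^*A')}\,d\omega,
$$

and similarly for the two norms. The Cauchy-Schwarz inequality then gives

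$$
\lim_{d\to\infty}\mathcal O^2\le\frac{\int w\,(1-\delta^2)\,d\omega}{\int w\,d\omega},\qquad
\delta=\Big|\frac{A-A'}{1-A^*A'}\Big|,\quad w=\frac{|U|^2}{S_n(1-|A|^2)}. \tag{18}
$$

We have used $1-\delta^2=(1-|A|^2)(1-|A'|^2)/|1-A^*A'|^2$. Equality holds for the best choice of $U'$.

The pseudo-hyperbolic distance $\delta$ is thus the quantity that an echo template must make small. For a perfect reflector outside the superradiant band, our template has exactly $\delta=|\epsilon_N|$.

Now take $a=0$ and $|\mathcal R|=1$. Let $h'$ be the Pöschl-Teller template, with any passive reflectivity and any fixed offset of $d$. Then $1-|A'|^2\ge\Gamma_{\rm PT}$, where the coefficients of Ref. [6] give

$$
\Gamma_{\rm PT}=\frac{\sinh^2(\pi\omega/\alpha)}{\sinh^2(\pi\omega/\alpha)+\cosh^2(\pi\omega_R/\alpha)} .
$$

Since $|1-A^*A'|\ge1-|A'|$, we have $1-\delta^2\le4\Gamma/\Gamma_{\rm PT}$, and so

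$$
\lim_{d\to\infty}\mathcal O^2\le4\max_{\rm band}\frac{\Gamma}{\Gamma_{\rm PT}} . \tag{19}
$$

At low frequency $\Gamma_{\rm PT}\propto\omega^2$, whereas $\Gamma\simeq\frac{256}{225}(M\omega)^6$ for $l=2$ gravitational waves [20]. With the values $\alpha M=0.2161$ and $\omega_RM=0.3737$ of Ref. [6], Eq. (19) becomes

$$
\lim_{d\to\infty}\mathcal O\lesssim17\,(M\omega_{\max})^2\qquad{\rm as}\quad M\omega_{\max}\to0 .
$$

The Pöschl-Teller resonances are too broad, and no change of amplitude, phase or passive reflectivity can compensate for this. This statement concerns the complete echo train in a low-frequency band, and not the first few echoes.

## IV. DISCUSSION AND OUTLOOK

We have replaced the fixed barrier approximations of Refs. [6,7] with a convergent sequence of closed-form templates. It covers every subextremal spin and every bounded frequency band away from $\omega=0$. Its error is small compared with the width of each resonance, which is why the mismatch bound survives the limits of wide cavities and perfect reflection.

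The result has some limitations:

- The constants $C$ and $\Lambda_0$ are proved to exist but are not computed, apart from the asymptotic value in Eq. (13).
- The required order grows as $1/|\omega|$, so it is economical to let $N$ depend on the frequency.
- We have made no numerical tests and have not analyzed round-off in Eq. (9). We do not claim an advantage in speed over the series of Ref. [11].
- The BH response to the merger and the function $\mathcal R(\omega)$ remain physical inputs.

Explicit constants, bounds uniform as $|a|\to M$, and an implementation in searches such as that of Ref. [4] are natural next steps.

## APPENDIX A: PROOF OF THEOREM 1

We take $\omega>0$, so that $\zeta=-i|\zeta|$; complex conjugation covers $\omega<0$. All parameters of Eq. (3) are bounded, and $\beta_0={\rm Re}\,\beta$ is a fixed number in $\{0,1,2\}$.

The positive constants $C,c$ and the integer $\sigma$ may change from line to line. They depend only on the data fixed in the theorem. Note that $\Lambda\le C\sqrt N$, so $N\to\infty$ when $\Lambda\to\infty$.

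### 1. Bounds on the solutions

In the variable $\xi=\zeta y$, Eq. (3) reads

$$
\xi(\xi-\zeta)\phi_{\xi\xi}+(\zeta p_0+p_1\xi-\xi^2)\phi_\xi-(q_0+\zeta q_1/\xi)\phi=0 .
$$

Its coefficients remain regular as $\zeta\to0$. The standard error bounds at an irregular singularity of rank one [21] therefore hold uniformly. For $|\xi|\ge\xi_0$ they give

$$
\begin{aligned}
\phi_+&=1+O(\xi^{-1}), &&-\tfrac{3\pi}4\le\arg y\le\tfrac{5\pi}4,\\
\phi_-&=e^\xi\xi^\mu[1+O(\xi^{-1})], &&-\tfrac{3\pi}4\le\arg y\le\tfrac{3\pi}4 ,
\end{aligned} \tag{A1}
$$

with corresponding bounds on the derivatives. We fix $\xi_0\ge10\max|\zeta|$ so large that both error terms are below $1/2$.

Consider the region where $|y|\ge2$ or $3\pi/4\le|\arg y|\le5\pi/4$. There the vector $v=(\phi,y\phi')$ obeys $|yv'|\le C(1+|\xi|)|v|$. Gronwall's inequality, applied inward along rays from $|\xi|=\xi_0$, gives

$$
|\phi_\pm|+|y\phi_\pm'|\le C|\xi|^{-\sigma},\qquad|\xi|\le\xi_0, \tag{A2}
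$$

in this region and within the sectors of Eq. (A1).

The denominators $(n+1)(n+1+\beta)$ in the recurrence for $g_n$ stay away from zero. Hence $G$ and $G'$ are bounded at $y=2$. Applying Gronwall's inequality from that point gives, in the same region,

$$
|G|\le C(|y|+|y|^{-1})^\sigma e^{C|\xi|}. \tag{A3}
$$

With $W(A,B)=AB'-A'B$, Abel's formula yields

$$
W(F,G)=\beta e^{-\zeta}\,\mathcal W,\qquad W(\phi_+,\phi_-)=\zeta^{\mu+1}\mathcal W,\qquad \mathcal W=e^{\zeta y}y^{p_0}(y-1)^{\beta-1}. \tag{A4}
$$

The function $F$ is bounded in the parameters if $\beta_0=0$, and has at most a simple pole at $\beta=\beta_0$ otherwise. In both cases $(\beta-\beta_0)F/\beta$ and its derivative are bounded at $y=2$. Evaluate $c_g=W(F,\phi)/W(F,G)$ at that point. Using Eq. (A2) and $N|\zeta|\ge1$, we find

$$
|(\beta-\beta_0)\,c_g(\phi_\pm)|\le CN^\sigma. \tag{A5}
$$

### 2. Contour representation

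Define a linear functional on the solutions of Eq. (3) by

$$
\mathcal L[\phi]=c_ff_N+c_g\hat g_N .
$$

Let $Y=\Lambda/|\zeta|=N/\Lambda$, which is large. Let the contour $\mathcal H$ run from $y=0$ along $\arg y=-3\pi/4$ to $|y|=Y$, then counterclockwise along that circle to $\arg y=3\pi/4$, and then back to $0$. Define

$$
I[\phi]=\frac1{2\pi i}\int_{\mathcal H}u^{-N-1}\phi\,\frac{dy}{y^2}.
$$

The functions $F$ and $g$ are analytic in the $y$ plane cut along $(-\infty,0]$. They grow at most as a power of $1/|y|$ at $y=0$, where $u^{-N-1}$ vanishes to order $N+1$. The weights in Eq. (9) are the coefficients of $u^j$ in the Taylor polynomial

$$
\Pi(u)=\sum_{n=0}^K\binom\beta n(u-1)^n
$$

of $u^\beta$ at $u=1$. Since $du=dy/y^2$, Cauchy's formula gives $f_N=I[F]$ and $\hat g_N=I[\Pi g]$ for large $N$. Consequently,

$$
\mathcal L[\phi]=I[\phi]-c_g\,I[Eg],\qquad E=u^\beta-\Pi. \tag{A6}
$$

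On the two rays of $\mathcal H$ we shall repeatedly use

$$
|u|\ge1+\frac1{\sqrt2\,|y|}. \tag{A7}
$$

### 3. The interpolation error

Taylor's formula gives

$$
E=(K+1)\binom{\beta}{K+1}(u-1)^{K+1}\int_0^1(1-t)^K\,[1+t(u-1)]^{\beta-K-1}dt .
$$

On $\mathcal H$ we have $|1+t(u-1)|\ge\max\{1-t,1/2\}$, so the integral is bounded. Moreover $|\binom{\beta}{K+1}|\le C|\beta-\beta_0|$, because $\prod_n[1+({\rm Im}\,\beta)^2/n^2]$ converges. Thus

$$
|E|\le CN|\beta-\beta_0|\,|y|^{-K-1}.
$$

On the arc, $|u|^{-N-1}\le Ce^{2\Lambda}$. On the rays we use Eq. (A7) and put $z=1/|y|$. Together with Eqs. (A3) and (A5), this gives

$$
|c_g(\phi_\pm)I[Eg]|\le CN^\sigma e^{C\Lambda}\Big[Y^{-K}+\int_0^\infty\frac{z^{K+1}\,dz}{(1+z/\sqrt2)^{N+1-\sigma}}\Big].
$$

The integral is a Beta function. It is bounded by a power of $N$ times $2^{K/2}/\binom NK\le(\sqrt2K/N)^K$. The logarithm of the last expression is convex in $K$, so it suffices to evaluate it at $K=\sqrt N$ and $K=N/2$. Since also $Y\ge c\sqrt N$ and $\Lambda\le C\sqrt N$, we conclude that, for large $N$,

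$$
|c_g(\phi_\pm)\,I[Eg]|\le e^{-c\sqrt N\ln N}. \tag{A8}
$$

### 4. The two saddle points

The following calculation parallels Perron's asymptotics of Laguerre polynomials [22]. Put

$$
\varpi=\Lambda e^{-i\pi/4},\qquad y_*=Ye^{i\pi/4},\qquad \mathcal A=\frac{\varpi^{\mu}e^{\zeta/2}}{2\pi y_*}\sqrt{\frac\pi\varpi},
$$

so that $\zeta y_*=N/y_*=\varpi$ and $|\mathcal A|\asymp\Lambda^{{\rm Re}\,\mu-1/2}/Y$. For $y=\pm y_*e^\tau$ with $|{\rm Re}\,\tau|\le1$, expanding $\ln u$ gives

$$
e^\xi u^{-N-1}=\exp\Big(\pm2\varpi\cosh\tau+\frac\zeta2e^{-2\tau}\Big)\,[1+O(\Lambda^{-1})]. \tag{A9}
$$

*Inner parts of the rays.* The parts with $|\xi|\le\xi_0$ are negligible in all the integrals below. By Eqs. (A2) and (A7), with $z=N/|y|$, they contribute at most

$$
\frac CN\int_{\Lambda^2/\xi_0}^\infty\Big(1+\frac{z}{\sqrt2N}\Big)^{-N}z^\sigma dz\le\frac{C}{\Lambda Y}\,e^{-c\Lambda^2}.
$$

To see this, split the power into two equal factors. One is at most $e^{-\Lambda^2/(4\xi_0)}$. The other decreases with $N$ and makes the integral converge.

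*Ingoing solution.* On the rest of the rays of $\mathcal H$, $|e^\xi u^{-N-1}|\le e^{\Lambda/\sqrt2}$. Their contribution to $I[\phi_-]$ is therefore $O(\Lambda^\sigma e^{\Lambda/\sqrt2}/Y)$.

On the arc, $y=y_*e^{i\theta}$ with $-\pi\le\theta\le\pi/2$. The real part of the exponent $2\varpi\cos\theta$ has a single nondegenerate maximum, equal to $\sqrt2\Lambda$, at $\theta=0$. Laplace's method, with Eqs. (A1) and (A9), gives

$$
I[\phi_-]=\mathcal A\,e^{2\varpi}[1+o(1)]. \tag{A10}
$$

Here and below, $o(1)$ is uniform as $\Lambda\to\infty$.

*Outgoing solution.* In $I[\phi_+]$, rotate the upper ray to $\arg y=5\pi/4$ and send the radius to infinity. No singularity is crossed, and the arc drops out because $\phi_+$ is bounded on it.

The two rays now coincide, and the integrand contains $\phi_+(y)-\phi_+(ye^{2\pi i})$. This difference solves Eq. (3) and tends to zero along $\arg y=-3\pi/4$, where $\phi_+\to1$ and $\phi_-\to0$. Hence

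$$
\phi_+(y)-\phi_+(ye^{2\pi i})=S\,\phi_-(y) \tag{A11}
$$

for a Stokes multiplier $S$. Evaluating Eq. (A11) at $|\xi|=\xi_0$ shows that $S$ is bounded. We obtain

$$
I[\phi_+]=\frac{S}{2\pi i}\int_0^{\infty e^{-3\pi i/4}}u^{-N-1}\phi_-\,\frac{dy}{y^2}.
$$

Write $y=y_*e^{-i\pi}e^{\tau}$ with $\tau$ real. For $|\xi|\ge\xi_0$ we have $|y|\ge10$, and Eq. (A7) gives

$$
|e^\xi u^{-N-1}|\le e^{-0.96\sqrt2\,\Lambda\cosh\tau}.
$$

Since $0.96\cosh1>1$, the range $|\tau|\ge1$ is negligible. Laplace's method at $\tau=0$ then yields

$$
I[\phi_+]=iSe^{-i\pi\mu}\mathcal A\,e^{-2\varpi}[1+o(1)]. \tag{A12}
$$

Because $Y\le N$ and $\Lambda\le C\sqrt N$, the error (A8) is $o(|\mathcal Ae^{-2\varpi}|)$. Combining Eqs. (A6), (A10) and (A12), we find $\mathcal L[\phi_-]\neq0$ and

$$
\varrho\equiv\frac{\mathcal L[\phi_+]}{\mathcal L[\phi_-]}=\big[iSe^{-i\pi\mu}+o(1)\big]e^{-4\varpi},\qquad {\rm Re}\,\varpi=\sqrt{b\omega N}. \tag{A13}
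$$

### 5. Flux conservation

The solution $\phi_N=\phi_+-\varrho\,\phi_-$ is annihilated by $\mathcal L$, and $\mathcal L$ is not identically zero. Therefore $\mathcal R_N=\mathcal Nc_g(\phi_N)/c_f(\phi_N)$.

Denote the values of $(c_f,\mathcal Nc_g)$ by $(m_{11},m_{21})$ for $\phi_+$, and by $(m_{12},m_{22})$ for $\phi_-/\mathcal N_\infty$. Since Eq. (7) holds for all solutions,

$$
|m_{11}|^2-|m_{21}|^2=\chi=|m_{22}|^2-|m_{12}|^2,\qquad m_{11}^*m_{12}=m_{21}^*m_{22}.
$$

We have $m_{21}=\mathcal R_{\rm BH}m_{11}$ and $m_{11}\ne0$, so $m_{12}=\mathcal R_{\rm BH}^*m_{22}$. As $\chi\neq0$, it follows that $|m_{22}|=|m_{11}|$. Setting $\epsilon_N=-\varrho\,\mathcal N_\infty m_{22}/m_{11}$, we get

$$
c_f(\phi_N)=m_{11}(1+\mathcal R_{\rm BH}^*\epsilon_N),\qquad \mathcal Nc_g(\phi_N)=m_{11}(\mathcal R_{\rm BH}+\epsilon_N). \tag{A14}
$$

Finally, $|\epsilon_N|=\mathcal N_\infty|\varrho|$, and $\mathcal N_\infty$, $S$ and $\mu$ are bounded. Equations (A13) and (A14) prove the theorem. ∎

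## APPENDIX B: THE LEADING CONSTANT AND THE TRANSMISSION COEFFICIENT

*Proof of Eq. (13).* For the Regge-Wheeler equation, the antilinear map $\phi(y)\mapsto e^{-2i\omega x}\phi(y^*)^*$ preserves solutions. It exchanges $\phi_+$ and $\tilde\phi_-=\zeta^{-\zeta}\phi_-$.

Let $\mathsf M$ denote continuation around a large counterclockwise circle. It multiplies $e^{-2i\omega x}$ by $E_0=e^{8\pi M\omega}$. With $\tilde S=\zeta^\zeta S$, Eq. (A11) and its image under the antilinear map read

$$
\mathsf M\phi_+=\phi_+-\tilde S\tilde\phi_-,\qquad \mathsf M\tilde\phi_-=E_0\,\tilde\phi_-+\tilde S^*\,\mathsf M\phi_+ .
$$

Thus ${\rm tr}\,\mathsf M=1+E_0-|\tilde S|^2$. Restoring the factor $e^{i\omega x}$ gives $2\cos2\pi\nu=E_0^{-1/2}\,{\rm tr}\,\mathsf M$.

Now $|\zeta^\zeta|=\mathcal N_\infty$ and $|e^{-i\pi\mu}|=E_0^{-1/2}$. By Eq. (A13), the square of the leading constant is

$$
\frac{|\tilde S|^2}{E_0}=1-2E_0^{-1/2}\cos2\pi\nu+E_0^{-1},
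$$

which is Eq. (13). ∎

*Proof of Eq. (14).* Write $G=d_+\phi_++d_-\phi_-$. Then

$$
\hat g_N=\mathcal L[G]=(d_-+\varrho\,d_+)\mathcal L[\phi_-],\qquad W(\phi_N,G)=(d_-+\varrho\,d_+)W(\phi_+,\phi_-).
$$

Since $c_f(\phi_N)=W(\phi_N,G)/W(F,G)$, Eqs. (A4) and (A14) give the exact relation

$$
\frac1{c_f(\phi_+)}=(1+\mathcal R^*_{\rm BH}\epsilon_N)\,\frac{\beta\,\mathcal L[\phi_-]}{\zeta^{\mu+1}e^\zeta\,\hat g_N}.
$$

Truncate the series (5) after the term $j=J$. The remainder is $O(|e^\xi\xi^{\mu-J-1}|)$ for $|\xi|\geq\xi_0$ [21], and it obeys a bound of the form (A2) for $|\xi|\le\xi_0$. The estimates leading to Eqs. (A8) and (A10) show that replacing $\mathcal L[\phi_-]$ by $I$ of the truncated series causes a relative error $O(\Lambda^{-J-1})$.

The generating function of the Laguerre polynomials gives $I[e^{\zeta y}y^\alpha]=e^\zeta L_N^{(\alpha-1)}(-\zeta)$. Equation (14) follows on any band where $\mathcal R_{\rm BH}$ is bounded, and in particular on every compact band that excludes $\omega=0$. ∎
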